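# Supersingular reduction of CM elliptic curves without spectral theory or Weil's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkies, Ono and Yang proved that, if $p$ does not split in $\mathbb Q(\sqrt{-D})$ and $D$ is large, every supersingular $j$-invariant is a root of high multiplicity of the Hilbert class polynomial modulo $p$. They deduced $U(p)$-congruences for modular functions. The difficulty of their proof lies in the Duke–Iwaniec bound for cusp forms of weight $3/2$, which they quote. We prove both of their theorems from textbook facts, and we prove the required cusp form bound along the way. Its proof uses only Gauss sums, Hölder's inequality, elementary bounds for primes and divisors, and the Pólya–Vinogradov inequality.

## 1. Introduction

Fix a prime $p$. Let $S_p(x)\in\mathbb F_p[x]$ be the product of $x-j(E)$ over the isomorphism classes of supersingular elliptic curves $E/\overline{\mathbb F}_p$. Throughout, $-D<0$ is a fundamental discriminant, with class number $h(-D)$ and Hilbert class polynomial $\mathcal H_D$. Call $D$ *admissible* if $\left(\frac{-D}{p}\right)\ne1$.

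**Theorem 1.** *For all sufficiently large admissible $D$, every supersingular $j$-invariant is a root of $\mathcal H_D \bmod p$ of multiplicity at least $h(-D)/(25\deg S_p)$. In particular, for every $t\ge1$, we have $S_p^t\mid\mathcal H_D$ in $\mathbb F_p[x]$ for all admissible $D>D_0(p,t)$.*

Write $\mathcal H_D(j(z))=\sum c_D(n)q^n$, and let $U=U(p)$ be the operator $\sum a_nq^n\mapsto\sum a_{pn}q^n$.

**Theorem 2.** *Suppose that $p\le 11$, or that $D$ is admissible and sufficiently large in terms of $p$. Then*
$$\mathcal H_D(j(z))\,|\,U\equiv G_p(j(z))\pmod p$$
*for some $G_p\in\mathbb Z[x]$ of degree at most $h(-D)/p$. If $c_D(-pn)\equiv0 \pmod p$ for all $n>0$, and in particular if $h(-D)<p$, one can take $G_p=c_D(0)$.*

These statements contain Theorems 1.2 and 1.1 of Elkies, Ono and Yang [EOY], including the ramified case. They rest on the following estimate, which is proved in full in §2. We write $e(x)=e^{2\pi ix}$.

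**Theorem 3.** *Let $g(z)=\sum_{n\ge1}\rho(n)e(nz)$ be a cusp form of weight $3/2$ on $\Gamma_0(N)$, where $4\mid N$, with any character. If $n$ is squarefree or four times a squarefree number, then*
$$\rho(n)\ll_{g,\epsilon} n^{1/2-1/10000+\epsilon}.$$

### Previous proofs

The proof in [EOY] splits the theta series of Gross [Gro] into an explicit Eisenstein series and a cusp form. It then applies Siegel's class number bound and the estimate $\rho(n)\ll n^{13/28+\epsilon}$ of Iwaniec [Iw1] and Duke [Du].

That estimate is proved in two stages. For weights at least $5/2$, Iwaniec combines Petersson's formula, Salié sums, an average over the level, and Weil's bound for Kloosterman sums. See [Sa, Ch. 4] for an exposition, and [Iw2, §5.3] for a simpler variant with a weaker exponent. In weight $3/2$, the weight needed here, the series in Petersson's formula is at the edge of convergence. Duke reaches this case through Proskurin's version of the Kuznetsov formula, and hence through the spectral theory of Maass forms of half-integral weight. Both stages can be followed in [Wa, §3].

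Michel [Mi] treated inert $p$ by subconvexity for $L$-functions. Jetchev and Kane [JK] generalized the result of [EOY], again using the Duke–Iwaniec bound. Linnik's ergodic method (see [EMV]) avoids that bound, but it needs a small auxiliary split prime, so it does not by itself reach all $D$. Such primes are supplied by a zero-free half-plane for Dirichlet $L$-functions, as announced in 2026 [OA], but that is a much deeper input.

### What is new

The contribution is the proof. With the cusp form bound counted as part of the work, it is simpler in the following ways.

1. **No spectral theory, trace formula or Bessel function is used.** One application of Cauchy–Schwarz against a compactly supported Poincaré series treats weight $3/2$ directly and produces a finite sum.
2. **Weil's bound is not used.** The main range is handled by a short divisor count. At primes dividing $Nn$, the Kloosterman sums are bounded trivially.
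3. **No main term is computed.** The pigeonhole principle replaces Siegel's formula for the genus, Gross's Eisenstein series and the exact embedding numbers. Inert and ramified $p$ are treated together.
4. **The Koike–Dwork–Deligne congruence modulo $p^2$ is not used.** A short calculation modulo $p$ gives Theorem 2, with a formula for $G_p$.

The price is a saving of $1/10000$ in place of $1/28$ in Theorem 3. This does not affect Theorems 1 and 2.

Several ideas are borrowed. The average over the level and the factorization of Salié sums are Iwaniec's [Iw1]. High moments of sums of reciprocals of primes are Karatsuba's method [Ka] (see also [BG]), and an average over the modulus in that method appears in [FS, Lemma 2.3]. The ternary forms are Gross's, and §4 is a computation with the Cartier operator. I claim no priority for the individual devices. In particular, I have not been able to compare §2.3 in detail with [Iw2, §5.3], and the two may overlap.

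### Results quoted

Besides elementary number theory, the basic theory of elliptic curves, and standard identities for $E_4,E_6,\Delta,j$, we use the following classical facts.

**(A) Pólya–Vinogradov** [Da, Ch. 23]. The sum of a nonprincipal character modulo $M$ over any interval is $O(\sqrt M\log M)$.

**(B) Siegel** [Da, Ch. 21]. We have $h(-D)\gg_\epsilon D^{1/2-\epsilon}$.

**(C) Theta series** [Sh, §2]. If $Q$ is a positive definite integer-valued ternary quadratic form, then $\theta_Q(z)=\sum_{x\in\mathbb Z^3}e(Q(x)z)$ is a modular form of weight $3/2$. Its level and character depend only on the genus of $Q$.

**(D) Deuring** [La, Ch. 13], [Vo, Ch. 42]. The endomorphism rings of supersingular curves over $\overline{\mathbb F}_p$ are maximal orders in the quaternion algebra ramified at $p$ and $\infty$. Any two such orders are conjugate locally at every prime. Fix a place of $\overline{\mathbb Q}\subset\mathbb C$ above $p$. A CM curve over $\overline{\mathbb Q}$ has good reduction there, and the reduction is supersingular if $p$ does not split in the CM field. Every pair $(E,\alpha)$ with $E/\overline{\mathbb F}_p$ and $\alpha\in\operatorname{End}E$ is isomorphic to the reduction of such a pair over $\overline{\mathbb Q}$.

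**(E) The Hasse invariant** [KZ, Theorem 1], used only for Theorem 2. For $p\ge5$ write $p-1=12m+4\delta+6\delta'$ with $\delta,\delta'\in\{0,1\}$. Then $E_{p-1}=\Delta^mE_4^\delta E_6^{\delta'}s_p(j)$, where $s_p$ is monic of degree $m$, is $p$-integral, and divides $S_p$ modulo $p$. Also $E_{p-1}\equiv1\pmod p$, by von Staudt's theorem.

Only (B) is ineffective. The recently announced exclusion of Siegel zeros (see [Gra]) would make it effective, but we do not use this.

## 2. Proof of Theorem 3

We may assume that $g\ne0$ and that $n$ is large. Implied constants may depend on $g$ and $\epsilon$, and $\epsilon>0$ may change from line to line. In the numerator of a fraction, a bar denotes the inverse modulo the denominator. Put
$$P=n^{1/25},\qquad T=P^{1/100},\qquad \mathcal L=\{\ell\text{ prime}:\ P<\ell\le2P,\ \ell\nmid Nn\}.$$
Only $O(1)$ primes larger than $P$ divide $Nn$, so $|\mathcal L|\gg P/\log n$ by Chebyshev's estimate.

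Let $\psi$ be the character of $g$, and let $\varepsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. The function $G(z)=y^{3/4}g(z)$, where $z=x+iy$, is bounded on the upper half-plane $\mathbb H$. For $\gamma\in\Gamma_0(N)$ with bottom row $(c,d)$, it satisfies
$$G(\gamma z)=J(\gamma,z)G(z),\qquad J(\gamma,z)=\psi(d)\,\varepsilon_d^{-3}\Big(\frac cd\Big)\Big(\frac{cz+d}{|cz+d|}\Big)^{3/2}.$$
Thus $J$ is a cocycle of absolute value $1$, trivial on the stabilizer $\Gamma_\infty$ of $\infty$. For positive multiples $c$ of $N$ define
$$K(c)=\sum_{\substack{d\bmod c\\(d,c)=1}}\psi(d)^{-1}\varepsilon_d^{3}\Big(\frac cd\Big)e\Big(\frac{n(d+\bar d)}c\Big).$$

### 2.1. Cauchy–Schwarz

**Lemma 4.** *There is a fixed smooth function $w$ on $(0,\infty)$, vanishing on $(0,1)$ and with $w$ and $w'$ bounded, such that*
$$|\rho(n)|^2\ll n^{1/2}\big(P+|\Sigma|\log n\big),\qquad\text{where}\quad \Sigma=\sum_{\ell\in\mathcal L}\ \sum_{N\ell\mid c}\frac{K(c)}c\,w\Big(\frac nc\Big).$$

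*Proof.* Fix a nonzero smooth function $\eta\ge0$ supported in $[1,2]$. For $\ell\in\mathcal L$ put $\Gamma=\Gamma_0(N\ell)$ and
$$\phi(z)=\eta(ny)e(nx),\qquad \Phi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}J(\gamma,z)^{-1}\phi(\gamma z).$$
The sum is locally finite. The function $\Phi$ transforms under $\Gamma$ as $G$ does, and has compact support modulo $\Gamma$. We take inner products on $\Gamma\backslash\mathbb H$ with respect to $d\mu=dx\,dy/y^2$. Unfolding gives
$$\langle G,\Phi\rangle=\int_0^\infty\!\!\int_0^1G\,\overline\phi\,d\mu=\rho(n)\int_0^\infty y^{3/4}e^{-2\pi ny}\eta(ny)\frac{dy}{y^2}=C_1n^{1/4}\rho(n),$$
with a constant $C_1>0$. Since $G$ is bounded and $\Gamma\backslash\mathbb H$ has volume $O(P)$, Cauchy–Schwarz yields
$$n^{1/2}|\rho(n)|^2\ll P\,\langle\Phi,\Phi\rangle.\tag{1}$$

Unfolding again, $\langle\Phi,\Phi\rangle=\int_0^\infty\int_0^1\Phi\,\overline\phi\,d\mu$. Insert the definition of $\Phi$. The identity coset contributes $C_2n$, with $C_2$ constant. The other cosets correspond to coprime pairs $(c,d)$ with $c>0$ and $N\ell\mid c$. In such a term substitute $\zeta=u+iv=cz+d$, so that
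$$z=\frac{\zeta-d}c,\qquad \gamma z\equiv\frac{\bar d}c-\frac1{c\zeta}\pmod 1 .$$
As $d$ runs through a class modulo $c$, the strips $d\le u<d+c$ tile $\mathbb H$. Hence
$$\langle\Phi,\Phi\rangle=C_2n+\sum_{N\ell\mid c}K(c)\,W(n/c),\tag{2}$$
where
$$W(\tau)=\int_{\mathbb H}\eta(\tau v)\,\eta\Big(\frac{\tau v}{|\zeta|^2}\Big)\,e\Big(-\tau u-\frac{\tau u}{|\zeta|^2}\Big)\Big(\frac\zeta{|\zeta|}\Big)^{-3/2}\frac{du\,dv}{v^2}.$$

On the support of the integrand, both $\tau v$ and $\tau v/|\zeta|^2$ lie in $[1,2]$. Their product is at most $\tau^2$, so $\tau\ge1$. Moreover $\frac12\le|\zeta|^2\le2$ and $1/\tau\le v\le2/\tau$. This region has measure $O(\tau)$, and on it the integrand and its $\tau$-derivative are $O(1)$. So $W(\tau),W'(\tau)\ll\tau$, and $w(\tau)=W(\tau)/\tau$ has the stated properties. Now insert (2) into (1) and average over $\ell\in\mathcal L$. ∎

### 2.2. Salié's evaluation

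For the rest of §2, the letters $s,a,b$ denote positive integers **coprime to $Nn$**. The letter $r$ denotes a positive multiple of $N$ all of whose prime factors divide $Nn$. Every positive multiple of $N$ is uniquely a product $rs$. The number of $r\le n$ is at most
$$n^\epsilon\sum_r r^{-\epsilon}\le n^\epsilon\prod_{\varpi\mid Nn,\ \varpi\text{ prime}}(1-\varpi^{-\epsilon})^{-1}\ll n^{2\epsilon}.\tag{3}$$
Let $\chi$ be the Dirichlet character modulo $Nn$ given by $\chi(s)=\left(\frac ns\right)$. By the hypothesis on $n$, its conductor is at least $n/4$.

**Lemma 5.** *For each $r$ there is a function $\omega_r$ of period $r$, with $|\omega_r|\le1$, such that*
$$\frac{K(rs)}{rs}=\frac{\omega_r(s)\chi(s)}{\sqrt s}\sum_{\substack{x\bmod s\\x^2\equiv1}}e\Big(\frac{2n\bar rx}s\Big).$$

*Proof.* Choose $k\equiv n\bar r\pmod s$. Quadratic reciprocity and the Chinese remainder theorem give $K(rs)=XY$, where
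$$X=\sum_{\substack{d\bmod r\\(d,r)=1}}\psi(d)^{-1}\varepsilon_d^3\Big(\frac rd\Big)(-1)^{\frac{(d-1)(s-1)}4}e\Big(\frac{n\bar s(d+\bar d)}r\Big),\qquad Y=\sum_{\substack{d\bmod s\\(d,s)=1}}\Big(\frac ds\Big)e\Big(\frac{k(d+\bar d)}s\Big).$$
Clearly $|X|\le r$, and $X$ depends on $s$ only modulo $r$. To evaluate $Y$ (compare [To]), use orthogonality to write
$$\sum_{x^2\equiv1}e\Big(\frac{2kx}s\Big)=\frac1s\sum_{d\bmod s}\ \sum_{x\bmod s}e\Big(\frac{k(d-dx^2+2x)}s\Big).$$
If $f=(d,s)>1$, the shift $x\mapsto x+s/f$ multiplies the inner sum by $e(2k/f)\ne1$, so that sum vanishes. If $(d,s)=1$, then $d-dx^2+2x\equiv d+\bar d-d(x-\bar d)^2$. By Gauss's formula the inner sum is then $e(k(d+\bar d)/s)\left(\frac{-kd}s\right)\varepsilon_s\sqrt s$. Therefore
$$Y=\varepsilon_s\Big(\frac{nr}s\Big)\sqrt s\sum_{x^2\equiv1}e\Big(\frac{2kx}s\Big).$$
Take $\omega_r(s)=\varepsilon_s\left(\frac rs\right)X/r$, extended by zero to the classes not coprime to $r$. It has period $r$ because $4\mid r$. ∎

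Taking absolute values now would give $\Sigma\ll n^{1/2+\epsilon}$, and so $\rho(n)\ll n^{1/2+\epsilon}$. It remains to save a small power of $n$.

### 2.3. Cancellation

**Lemma 6.** *Let $f$ have period $M\le\sqrt n$, satisfy $|f|\le1$, and vanish on integers not coprime to $M$. Then the sum of $\chi f$ over any interval is $O(Mn^{1/2+\epsilon})$.*

*Proof.* Expand $f=\sum_\xi \hat f(\xi)\xi$ in Dirichlet characters modulo $M$. Parseval's identity gives $\sum|\hat f(\xi)|^2\le1$, so $\sum|\hat f(\xi)|\le\sqrt M$. The conductor of $\chi$ exceeds $M$, so each $\chi\xi$ is a nonprincipal character modulo $NnM$. Apply (A). ∎

**Lemma 7.** *For any complex numbers $\alpha_\ell$ with $|\alpha_\ell|\le1$,*
$$\sum_{b\le n}\frac1b\sum_{u\bmod b}\Big|\sum_{\ell\in\mathcal L,\ \ell\nmid b}\alpha_\ell\, e\Big(\frac{u\bar\ell}b\Big)\Big|^{50}\ll P^{50}n^\epsilon .$$

*Proof.* Expand the power and sum over $u$. The left side is at most the number of $(b,\ell_1,\dots,\ell_{50})$ such that $b\le n$ divides the integer
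$$Z=\ell_1\cdots\ell_{50}\Big(\frac1{\ell_1}+\dots+\frac1{\ell_{25}}-\frac1{\ell_{26}}-\dots-\frac1{\ell_{50}}\Big)\ll n^2 .$$
Each of the $O(P^{50})$ tuples with $Z\ne0$ allows $O(n^\epsilon)$ values of $b$, by the divisor bound. A prime occurring exactly once in a tuple does not divide $Z$. So a tuple with $Z=0$ contains at most $25$ distinct primes. There are $O(P^{25})$ such tuples, and each allows at most $n=P^{25}$ values of $b$. ∎

**Proposition 8.** *Let $r\le T$ and $m=\pm4n$. Let $\omega$ have period $r$ with $|\omega|\le1$, and let $I\subset(n/T,n]$ be an interval. Then*
$$\sum_{\ell\in\mathcal L}\ \sum_{\substack{\ell ab\in I\\(\ell a,b)=1}}\omega(\ell ab)\,\chi(\ell ab)\,e\Big(\frac{m\,\overline{r\ell a}}b\Big)\ll \frac{n^{1+\epsilon}}{T^2}.$$

*Proof.* Put $B=P^4$ and split the sum into three ranges.

*The range $b\le B$.* Fix $\ell$ and $b$. Lemma 6 with $M=rb$ bounds the sum over $a$ by $O(TBn^{1/2+\epsilon})$.

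*The range $a\le B<b$.* Fix $\ell$ and $a$, and write
$$e\Big(\frac{m\,\overline{r\ell a}}b\Big)=e\Big(-\frac{m\bar b}{r\ell a}\Big)\,e\Big(\frac m{r\ell ab}\Big).$$
As a function of $b$, the last factor has total variation $O(T)$, since $\ell ab>n/T$. Apply Lemma 6 with $M=r\ell a\le2TPB$, together with partial summation. The sum over $b$ is $O(T^2PBn^{1/2+\epsilon})$.

In each of these two ranges there are $O(PB)$ choices of the fixed variables. Together they contribute $O(T^2P^2B^2n^{1/2+\epsilon})=O(T^2n^{9/10+\epsilon})$. This is acceptable because $T^4\le n^{1/10}$.

*The range $a,b>B$.* Here $(a,b)$ lies in the set $\mathcal A$ of coprime pairs with $a,b>B$ and $ab\le n/P$. We have $|\mathcal A|\ll n^{1+\epsilon}/P$. Define
$$F(b,u)=\max_{\kappa,\,I'}\Big|\sum_{\ell\in\mathcal L\cap I',\ \ell\nmid b}\omega(\kappa\ell)\chi(\ell)\,e\Big(\frac{u\bar\ell}b\Big)\Big|,$$
where $\kappa$ runs over the classes modulo $r$ and $I'$ over all intervals. For fixed $(a,b)$, the sum over $\ell$ in the proposition has absolute value at most $F(b,m\overline{ra})$, the inverse being taken modulo $b$. There are $O(TP^2)$ possibilities for $(\kappa,\mathcal L\cap I')$. Bounding the maximum of the fiftieth powers by their sum, Lemma 7 gives
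$$\sum_{b\le n}\frac1b\sum_{u\bmod b}F(b,u)^{50}\ll TP^{52}n^\epsilon .$$

Since $(mr,b)=1$, the class $u=m\overline{ra}$ determines $a$ modulo $b$. On $\mathcal A$ we have $a\le n/(Pb)$ and $B<b<n/(PB)$. So the number of pairs in $\mathcal A$ that give a particular $(b,u)$ is at most
$$1+\frac n{Pb^2}=\frac1b\Big(b+\frac n{Pb}\Big)\le\frac1b\cdot\frac{2n}{PB}.$$
As $T\le P$ and $B=P^4$, it follows that
$$\sum_{(a,b)\in\mathcal A}F(b,m\overline{ra})^{50}\ll\frac{n^{1+\epsilon}}{PB}\,TP^{52}\le\frac{n^{1+\epsilon}}P\,P^{49}.$$
By Hölder's inequality,
$$\sum_{(a,b)\in\mathcal A}F(b,m\overline{ra})\ll|\mathcal A|^{49/50}\Big(\frac{n^{1+\epsilon}}P\,P^{49}\Big)^{1/50}\ll\frac{n^{1+\epsilon}}{P^{1/50}}=\frac{n^{1+\epsilon}}{T^2}.\qquad∎$$

### 2.4. Conclusion

By Lemma 5, $\Sigma=\sum_{r\le n}\Sigma_r$, where
$$\Sigma_r=\sum_{s\le n}\frac{\omega_r(s)\chi(s)}{\sqrt s}\,w\Big(\frac n{rs}\Big)\sum_{\substack{\ell\in\mathcal L\\ \ell\mid s}}\ \sum_{\substack{x\bmod s\\x^2\equiv1}}e\Big(\frac{2n\bar rx}s\Big).$$
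We claim that $\Sigma_r\ll n^{1/2+\epsilon}T^{-1/2}$. Each $s$ has $O(n^\epsilon)$ pairs $(\ell,x)$, so the terms with $s\le n/T$ satisfy this bound trivially.

Now consider the terms with $s>n/T$. They vanish unless $r\le T$, because $w$ vanishes on $(0,1)$. Fix $\ell\mid s$. The roots of $x^2\equiv1\pmod s$ fall into pairs $\pm x$ with $x\equiv-1\pmod\ell$. Since $s$ is odd, these $x$ correspond bijectively to the factorizations $s=\ell a\cdot b$ with $(\ell a,b)=1$, through
$$x\equiv-1\pmod{\ell a},\qquad x\equiv1\pmod b.$$
Then $(x+1)/s\equiv2\,\overline{\ell a}/b\pmod 1$. Also $\bar r/s+\bar s/r\equiv1/(rs)\pmod1$. Hence
$$e\Big(\pm\frac{2n\bar rx}s\Big)=e\Big(\pm\frac{2n\bar s}r\Big)\,e\Big(\mp\frac{2n}{rs}\Big)\,e\Big(\pm\frac{4n\,\overline{r\ell a}}b\Big).$$

For each sign we thus obtain the sum of Proposition 8, with $\omega(s)=\omega_r(s)e(\pm2n\bar s/r)$ and with the additional weight
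$$V(s)=s^{-1/2}\,w\Big(\frac n{rs}\Big)\,e\Big(\mp\frac{2n}{rs}\Big).$$
On $(n/T,n]$ the quantity $n/(rs)$ is monotone and lies in $(0,T)$. So the supremum and the total variation of $V$ are $O(T^{3/2}n^{-1/2})$. Partial summation in $s$ bounds these terms by
$$O\big(T^{3/2}n^{-1/2}\cdot n^{1+\epsilon}T^{-2}\big)=O\big(n^{1/2+\epsilon}T^{-1/2}\big),$$
which proves the claim.

By (3), the same bound holds for $\Sigma$. Since $T=n^{1/2500}$, Lemma 4 gives
$$|\rho(n)|^2\ll n^{1/2+1/25}+n^{1-1/5000+\epsilon}.$$
This proves Theorem 3. ∎

## 3. Proof of Theorem 1

Let $E$ run through representatives of the $\deg S_p$ classes of supersingular curves. The function
$$Q_E(\alpha)=4\deg\alpha-(\operatorname{tr}\alpha)^2$$
is a positive definite quadratic form on $\operatorname{End}(E)/\mathbb Z\cong\mathbb Z^3$. Let $R_E(D)$ be the number of representations of $D$ by $Q_E$. Let $M_E(D)$ be the multiplicity of $j(E)$ as a root of $\mathcal H_D\bmod p$.

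**Lemma 9.** *If $D$ is admissible, then $R_E(D)\le24M_E(D)$ for every $E$, and $\sum_ER_E(D)\ge h(-D)$.*

*Proof.* Let $\mathcal O=\mathbb Z[\beta]$ be the ring of integers of $K=\mathbb Q(\sqrt{-D})$, and let $\mathfrak a_1,\dots,\mathfrak a_h$ represent its ideal classes. The roots of $\mathcal H_D$ are the $j$-invariants of the curves $A_i=\mathbb C/\mathfrak a_i$, on which $\mathcal O$ acts by multiplication. Take models over $\overline{\mathbb Q}$ with good reductions $\widetilde A_i$. These reductions are supersingular by (D), and $M_E(D)$ is the number of $i$ with $\widetilde A_i\cong E$.

Suppose that $Q_E(\alpha)=D$. Then $\mathbb Z[\alpha]\cong\mathcal O$. By (D), the pair $(E,\alpha)$ lifts to characteristic zero. Since $\mathcal O$ is maximal, the lifted curve is one of the $A_i$, and the lifted endomorphism is $\pm\beta$ modulo $\mathbb Z$. Thus
$$\alpha\equiv\pm\varphi\beta\varphi^{-1}\pmod{\mathbb Z}$$
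for some $i$ and some isomorphism $\varphi:\widetilde A_i\to E$. For each $i$ there are at most $24$ such isomorphisms, and $\varphi$ and $-\varphi$ give the same conjugate. This proves the first inequality.

For the second, choose for each $i$ an isomorphism $\varphi_i$ from $\widetilde A_i$ to one of the representatives $E$. Then $\varphi_i\beta\varphi_i^{-1}$ is a representation of $D$ by $Q_E$. We show that these $h$ representations are distinct.

Suppose that $i$ and $k$ give the same curve $E$ and the same class modulo $\mathbb Z$. The two endomorphisms have the same trace, so they are equal. Hence $\varphi=\varphi_k^{-1}\varphi_i:\widetilde A_i\to\widetilde A_k$ commutes with $\mathcal O$. Now
$$\operatorname{Hom}(A_k,A_i)=\mathfrak b:=\mathfrak a_i\mathfrak a_k^{-1},\qquad \deg\lambda=\mathrm N\lambda/\mathrm N\mathfrak b\quad(\lambda\in\mathfrak b).$$
For $\lambda\in\mathfrak b$, the endomorphism $\widetilde\lambda\varphi$ of $\widetilde A_i$ commutes with $\mathcal O$. It therefore lies in $\mathcal O$, because $K$ is its own centralizer in the quaternion algebra and $\mathcal O$ is maximal.

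The map $\lambda\mapsto\widetilde\lambda\varphi$ from $\mathfrak b$ to $\mathcal O$ is $\mathcal O$-linear, so it is multiplication by some $\mu\in K$. It preserves degrees, so $\mathrm N\mu=1/\mathrm N\mathfrak b$. Thus $\mu\mathfrak b$ is an integral ideal of norm $1$. Hence $\mathfrak b$ is principal and $i=k$. ∎

By (D), the rings $\operatorname{End}(E)$ are locally conjugate, so the forms $Q_E$ lie in one genus. By (C), their theta series have the same level and character. For a positive ternary form $Q(x)=\frac12x^{t}Ax$ and a rational number $a/c$, splitting $x$ into classes modulo $c$ gives
$$\lim_{y\to0^+}y^{3/2}\,\theta_Q\Big(\frac ac+iy\Big)=\frac1{c^3\sqrt{\det A}}\sum_{x\in(\mathbb Z/c\mathbb Z)^3}e\Big(\frac{aQ(x)}c\Big).$$
The right side depends only on the genus. So each difference $\theta_{Q_E}-\theta_{Q_{E'}}$ vanishes at every cusp, and Theorem 3 gives
$$R_E(D)-R_{E'}(D)\ll_{p,\epsilon}D^{1/2-1/10000+\epsilon}.$$

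By Lemma 9, some $E'$ has $R_{E'}(D)\ge h(-D)/\deg S_p$. Therefore every $E$ satisfies
$$M_E(D)\ge\frac{R_E(D)}{24}\ge\frac{h(-D)}{24\deg S_p}-O_{p,\epsilon}\big(D^{1/2-1/10000+\epsilon}\big).$$
By (B), the error term is $o(h(-D))$ and $h(-D)\to\infty$. Both assertions of Theorem 1 follow. ∎

## 4. Proof of Theorem 2

We work in $\mathbb F_p((q))$ and put $\vartheta=q\,d/dq$. For all $f_1,f_2$ in this field,
$$(f_1^pf_2)|U=f_1\cdot(f_2|U),\qquad(\vartheta f_1)|U=0.$$
Moreover $U$ fixes $\vartheta j/j$. To see this, write $j=q^{-1}\prod_{k\ge1}(1-q^k)^{e_k}$ formally, with $e_k\in\mathbb Z$. Then
$$\frac{\vartheta j}j=-1-\sum_{n\ge1}\Big(\sum_{k\mid n}ke_k\Big)q^n,$$
and modulo $p$ the inner sum is unchanged when $n$ is replaced by $pn$.

**Lemma 10.** *Let $f\in\mathbb F_p((q))$. If $f\cdot(\vartheta j)^{p-1}=\sum_{i\ge0}b_ij^i$ is a polynomial in $j$ over $\mathbb F_p$, then $f|U=\sum_{k\ge1}b_{pk-1}\,j^{k-1}$.*

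*Proof.* Multiplying by $\vartheta j$ and applying $U$ gives
$$\vartheta j\cdot(f|U)=\sum_i b_i\,(j^i\vartheta j)|U.$$
If $p\nmid i+1$, then $j^i\vartheta j=\vartheta(j^{i+1})/(i+1)$ is killed by $U$. If $i+1=pk$, then $j^i\vartheta j=(j^k)^p\,\vartheta j/j$ is sent to $j^{k-1}\vartheta j$. Now divide by $\vartheta j\ne0$. ∎

Recall that $j=E_4^3/\Delta$, $\ j-1728=E_6^2/\Delta$ and $\vartheta j=-E_4^2E_6/\Delta$. For $p\ge5$, fact (E) gives the following identity in $\mathbb F_p((q))$:
$$s_p(j)^2(\vartheta j)^{p-1}=\frac{E_4^{2(p-1-\delta)}E_6^{\,p-1-2\delta'}}{\Delta^{p-1+2m}}=j^{2(p-1-\delta)/3}\,(j-1728)^{(p-1)/2-\delta'} .$$
The exponents on the right are nonnegative integers. For $p=2,3$ we have $E_4\equiv E_6\equiv1$, so $\vartheta j=-j$, and we put $s_p=1$. For every $p$, then, $s_p(j)^2(\vartheta j)^{p-1}$ is a polynomial in $j$.

Consequently Lemma 10 applies to $f=\mathcal H_D(j)$ whenever $s_p^2\mid\mathcal H_D$ in $\mathbb F_p[x]$. For $p\le11$ this always holds, since $s_p=1$. For other $p$ it holds for all large admissible $D$, by Theorem 1 with $t=2$. In either case
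$$\mathcal H_D(j)|U=G_p(j)\qquad\text{with } G_p\in\mathbb F_p[x].$$

If $G_p$ has degree $d>0$, comparing coefficients of $q^{-d}$ shows that $c_D(-pd)\not\equiv0\pmod p$. In particular $pd\le h(-D)$. If $G_p$ is constant, comparing constant terms gives $G_p=c_D(0)$. Lifting $G_p$ to a polynomial of the same degree in $\mathbb Z[x]$ completes the proof. ∎
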